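\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\EXPSPACE}{\textsf{EXPSPACE}}
\newcommand{\TOWER}{\textsf{TOWER}}
\newcommand{\ACK}{\textsf{ACKERMANN}}
\newcommand{\Cover}{\mathrm{Cover}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Tick}{\mathsf{tick}}
\newcommand{\Put}{\mathsf{put}}
\newcommand{\Get}{\mathsf{get}}
\newcommand{\Loop}[1]{\mathbf{loop}\,\{#1\}}
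\newcommand{\inc}{{+}{+}}
\newcommand{\dec}{{-}{-}}
\newcommand{\parag}[1]{\medskip\noindent\textbf{#1.}}

\title{The Complexity of Coverability and Reachability\\
in Affine VASS over a Fixed Matrix Monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In vector addition systems with states (VASS), coverability is
\EXPSPACE-complete and reachability is decidable. These facts survive
the addition of some affine operations and fail for others, but the
boundary has only been known for particular families of operations. We
locate it in general. We fix an arbitrary finite set of matrices acting
on $d$ counters, allow any number of ordinary counters beside them, and
classify both problems in terms of the monoid that the matrices generate.

Coverability is \EXPSPACE-complete if the matrices are nonnegative and
avoid a pattern that we call a relay. It is \TOWER-hard for every other
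monoid of integer matrices. For nonnegative matrices it belongs to the
fast-growing class $\FF_{d+1}$, and this bound is attained for all
$d\ge2$. Reachability for nonnegative matrices is \ACK-complete if the
monoid is finite and satisfies an explicit matrix inequality, and is
undecidable otherwise. We also settle a question of Blondin and Raskin:
for every class of affine VASS, coverability is \EXPSPACE-complete,
\ACK-complete or undecidable.
\end{abstract}

\section{Introduction}

\emph{Vector addition systems with states (VASS)}, or Petri nets, are
finite automata with counters over $\N$ that can be incremented and
decremented, but not tested for zero. Their role in verification rests
on two theorems. The \emph{coverability} problem, which captures safety
properties, is \EXPSPACE-complete~\cite{Lip76,Rac78}. The
\emph{reachability} problem is decidable~\cite{May84}, and more precisely
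\ACK-complete~\cite{LS19,CO21,Ler21}.

Many applications need operations on the whole contents of a counter,
such as resets, transfers, copies and doubling. These are all of the form
$x\leftarrow Ax+b$, and they can destroy both theorems. With resets,
reachability is undecidable~\cite{AK76} and coverability is
\ACK-hard~\cite{Urq99,Sch10}. Other extensions are harmless. Reachability
remains decidable if resets respect a hierarchy~\cite{Rei08,ACDJS17}, and
coverability remains in \EXPSPACE\ if all matrices dominate the
identity~\cite{BFP12}. This raises the question of \emph{exactly which}
affine operations can be added to VASS.

Blondin and Raskin~\cite{BR21} gave a general answer for reachability in
\emph{classes} of affine VASS, where an operation that is allowed on some
counters is allowed on all of them: only permutations preserve
decidability. Classes cannot distinguish one resettable counter from two,
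so this answer does not account for the decidable extensions above. Their
paper ends with two open directions. One is to classify coverability. The
other, which they raise for the integer relaxation of reachability, is to
replace classes by individual matrix monoids.

\parag{Contribution} We classify both problems for individual monoids,
under the standard semantics. A monoid $\M$ of $d\times d$ matrices acts
on $d$ special counters, and a system may have any number of ordinary
counters as well. For nonnegative matrices, which include all the
operations named above, we obtain the following picture:
\begin{center}
\begin{tabular}{lll}
\hline
Monoid & Coverability & Reachability\\
\hline
finite, with no leaky cycle & \EXPSPACE-complete & \ACK-complete\\
any other monoid with no relay & \EXPSPACE-complete & undecidable\\
with a relay & \TOWER-hard, in $\FF_{d+1}$ & undecidable\\
\hline
\end{tabular}
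\end{center}
Informally, a \emph{relay} is a periodic sequence of operations, each of
which delivers tokens that can be collected at once but never later. In a
\emph{leaky cycle}, each operation merely delivers more at once than it
does later. Both conditions can be decided from generators of $\M$. A
negative entry makes coverability \ACK-hard. Hence, the table identifies
\emph{all} finitely generated monoids of integer matrices for which
coverability is elementary, and Rackoff's bound holds for each of them.

Some special cases appear to be new. A single counter that can be doubled
makes reachability undecidable. Coverability with $d\ge2$ resettable
counters, among arbitrarily many, is $\FF_{d+1}$-complete. Decidability
can depend on the size of a coefficient: reachability with the single
operation
\[
  (x,y,z)\leftarrow(0,\ x+y,\ cx+y)
\]
is decidable for $c=1$ and undecidable for $c=2$.

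We then solve the coverability question of~\cite{BR21} as it was posed.
For a class of nonnegative matrices, the problem is \EXPSPACE-complete if
every matrix dominates a permutation matrix, and \ACK-complete otherwise.
It is undecidable for all remaining classes.

\parag{Related work} Dufourd, Finkel and Schnoebelen~\cite{DFS98} showed
that two reset, transfer or doubling arcs make reachability undecidable.
Akshay et al.~\cite{ACDJS17} studied reset, transfer and inhibitor arcs
subject to a hierarchy, which is the closest earlier work on
reachability. Like theirs, our decidability proof is a reduction to
VASS with nested zero tests~\cite{Rei08,GCL25}. Finite matrix monoids
were used in~\cite{BHMR21} to decide integer reachability. Further
classifications are known for the continuous semantics~\cite{Bal24}, and
for integer reachability with transfers~\cite{KH26}.

Coverability is decidable for all nonnegative matrices~\cite{FMP04}.
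Rackoff's technique was extended to matrices that dominate the identity
in~\cite{BFP12}, and to invertible matrices in~\cite{BDSW17,SS24}. These
arguments use the fact that the number of large counters cannot decrease.
This fails for monoids without a relay, which may erase or merge
counters. We handle them by combining Rackoff's induction with Simon's
factorization forests~\cite{Sim90}. Schmitz~\cite{Sch19} proved
$\FF_d$-completeness for lossy counter machines with $d\ge3$ counters in
total. Our $\FF_{d+1}$ bounds are the counterpart of his result in the
presence of ordinary counters.

\parag{Structure of the paper} Section~\ref{sec:prelim} defines the model
and the two conditions. Sections~\ref{sec:cover} and~\ref{sec:reach}
classify coverability and reachability for monoids.
Section~\ref{sec:class} treats classes, and Section~\ref{sec:concl} lists
what remains open.

\section{Preliminaries}\label{sec:prelim}

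\parag{Notation} Let $[d]=\{1,\dots,d\}$ and $\N_\omega=\N\cup\{\omega\}$,
where $\omega$ exceeds every integer, absorbs addition and multiplication
by positive integers, and satisfies $0\cdot\omega=0$. Vectors and
matrices are compared entrywise. We write $e_i$ for the $i$-th unit
vector, and $u\wedge K$ for the entrywise minimum of a vector $u$ and a
number $K$. A nonnegative matrix $A$ \emph{sends} counter $i$ to counter
$j$ if $A(j,i)>0$. Its \emph{support} is the Boolean matrix $S$ of this
relation, and $S(G)$ is the set of counters to which some counter of
$G\subseteq[d]$ is sent. The support of a product is the Boolean product
of the supports.

\parag{Affine VASS} An \emph{affine VASS} $\V$ with $D$ counters has a
finite set of control-states and a finite set of transitions $(p,A,b,q)$,
where $A\in\Z^{D\times D}$ and $b\in\Z^D$. Such a transition leads from
the configuration $p(u)$ to $q(Au+b)$ if both vectors belong to $\N^D$. A
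\emph{path} is a sequence of consecutive transitions. Its matrix is the
linear part of the composed map, and its support is the support of this
matrix. We write $u\xrightarrow{\pi}v$ for a run along the path $\pi$.
The \emph{norm} of $\V$ is the maximum of $2$, the number of
control-states, and the absolute values of the entries of the vectors
$b$. Numbers are written in binary.

Throughout the paper, a \emph{monoid of dimension $d$} is a finitely
generated monoid $\M\subseteq\Z^{d\times d}$ that contains the identity
matrix. An affine VASS is \emph{over $\M$} if it has $d+n$ counters and
all its matrices are block diagonal matrices $A\oplus I_n$ with $A\in\M$.
The first $d$ counters are \emph{special} and the others are
\emph{ordinary}. For a fixed $\M$, and with $n$ part of the input, we
consider two problems:
\begin{center}
\begin{tabular}{ll}
\textsc{Input}: & an affine VASS over $\M$ and configurations $p(u)$, $q(v)$;\\
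$\Reach(\M)$: & is there a run from $p(u)$ to $q(v)$?\\
$\Cover(\M)$: & is there a run from $p(u)$ to $q(v')$ for some $v'\ge v$?
\end{tabular}
\end{center}

With nonnegative matrices, runs also make sense over $\N_\omega$. We use
the next lemma repeatedly. Its case $K=\omega$ is plain monotonicity.

\begin{lem}\label{lem:trunc}
Let $\V$ have nonnegative matrices and norm at most $N$, and let
$K\in\N_\omega$. If $u\xrightarrow{\pi}v$ over $\N_\omega$ and
$u'\ge u\wedge(K+N|\pi|)$, then $u'\xrightarrow{\pi}v'$ for some
$v'\ge v\wedge K$.
\end{lem}

\begin{proof}
By induction, it suffices to consider one transition. As the nonzero
entries of $A$ are at least $1$, the inequality $u'\ge u\wedge(K+N)$
gives $Au'\ge(Au)\wedge(K+N)$. Thus, $Au'+b\ge(Au+b)\wedge K\ge0$.
\end{proof}

\parag{Complexity classes} Let $F_2(n)=2^n$ and $F_{k+1}(n)=F_k^n(1)$,
where the exponent denotes iteration. A function has \emph{level $k$} if
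it is bounded by a fixed iterate of $F_k$. For $k\ge3$, the class $\FF_k$
consists of the problems solvable in time $F_k(g(n))$ for some $g$ of
level $k-1$, and hardness refers to reductions with running time of level
$k-1$. We have $\TOWER=\FF_3$, and \ACK\ is the corresponding class for
the Ackermann function, with primitive recursive reductions~\cite{Sch16}.
Note that
\begin{equation}\label{eq:iter}
F_k^a(b)\le F_k^a(F_{k+1}(b))=F_{k+1}(a+b).
\end{equation}
A \emph{Minsky machine} has two counters with increments, decrements and
zero tests. It starts with both counters at zero, and accepts by reaching
a final state with both counters at zero. Acceptance is
undecidable~\cite{Min67}.

\parag{Factorization forests} Fix a morphism from words to a finite
monoid $S$. Letters have \emph{height $0$}. A word has \emph{height
$h+1$} if it is a concatenation of one or two words of height $h$, or of
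any positive number of words of height $h$ that are all mapped to the
same idempotent. Simon's theorem~\cite{Sim90} states that every nonempty
word has height $9|S|$. We say that a word has \emph{depth $h$} if it is
a possibly empty infix of a word of height $h$. Thus, a word of depth
$h+1$ can be written as
\begin{equation}\label{eq:simon}
w'\,w_1\cdots w_m\,w''\qquad(m\ge0),
\end{equation}
where all parts have depth $h$, and $w_1,\dots,w_m$ are nonempty and
mapped to the same idempotent. We apply this to paths, seen as words of
transitions.

\parag{Relays and leaky cycles} A \emph{cycle} of a nonnegative monoid
$\M$ is a periodic sequence $(A_t)_{t\in\Z}$ of elements of $\M$. We
think of $A_t$ as acting between times $t-1$ and $t$, and let
$A_{s,t}=A_t\cdots A_{s+1}$ for $s\le t$. If $\M$ is finite and $n$ is a
period, let $E_t$ be the unique idempotent power of $A_{t,t+n}$. It does
not depend on the choice of $n$, and $E_tA_{s,t}=A_{s,t}E_s$.

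\begin{defi}
A \emph{relay} is a cycle together with periodic sequences of counters
$(i_t)$ and $(j_t)$ such that $A_t$ sends $i_t$ to $j_t$ for every $t$,
but $A_{s,t}$ does not send $i_{s+1}$ to $j_t$ once $t-s$ is large
enough. A cycle of a finite monoid is \emph{leaky} if
$A_t\not\le E_tA_t$ for every $t$.
\end{defi}

In a finite monoid, every relay is leaky, since $(E_tA_t)(j_t,i_t)=0$.

\begin{exa}
Alternating the resets $y\leftarrow0$ and $x\leftarrow0$ gives a relay,
in which the first operation sends $x$ to $x$ and the second sends $y$ to
$y$. A single reset, transfer or copy is an idempotent $E$, and the
monoid $\{I,E\}$ has no leaky cycle. Doubling one counter generates an
infinite monoid with no relay.

Let $B_c$ be the operation $(x,y,z)\leftarrow(0,x+y,cx+y)$. It generates
$\{I,B_c,B_1\}$, and any product of two elements other than $I$ equals
$B_1$. Hence, this monoid has a leaky cycle iff $B_c\not\le B_1$, that
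is, iff $c\ge2$. It never has a relay, as the support of $B_c$ is
contained in that of $B_1$.
\end{exa}

We will simplify cycles by multiplying consecutive matrices together.

\begin{lem}\label{lem:coarse}
Let $P$ be a set of pairs of integers $s<t$ that is invariant under
translation by $n$, contains all pairs $(t-1,t)$, and on which $t-s$ is
bounded. There is an increasing sequence $(t_k)_{k\in\Z}$, whose range is
invariant under translation by a positive multiple of $n$, such that
$(t_k,t_l)\in P$ iff $l=k+1$.
\end{lem}

\begin{proof}
Map each $s$ to the largest $t$ with $(s,t)\in P$. This map commutes with
translation by $n$. Iterate it until a residue modulo $n$ repeats, and
extend the part between the two occurrences periodically.
\end{proof}

\section{A complexity trichotomy for coverability}\label{sec:cover}

Our first classification applies to all monoids of integer matrices:

\begin{thm}\label{thm:cover}
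Let $\M$ be a monoid of dimension $d$. The problem $\Cover(\M)$ is:
\begin{enumerate}[(i)]
\item \EXPSPACE-complete if $\M$ is nonnegative and has no relay;
\item \TOWER-hard and in $\FF_{d+1}$ if $\M$ is nonnegative and has a relay;
\item \ACK-hard if some matrix of $\M$ has a negative entry.
\end{enumerate}
Moreover, for every $d\ge2$, it is $\FF_{d+1}$-complete for the monoid of
all $d\times d$ reset matrices, that is, diagonal matrices with entries
in $\{0,1\}$.
\end{thm}

Hardness in~(i) already holds with ordinary counters only~\cite{Lip76}.
For~(iii), let $A\in\M$ satisfy $A(j,i)<0$. If all special counters other
than $i$ are zero, then applying $A$ is a zero test on $i$, as observed
in~\cite{BR21}. Given a VASS, we keep the sum of its counters in $i$,
subtract the target vector at the end, and apply $A$. This reduces VASS
reachability, which is \ACK-hard~\cite{CO21,Ler21}, to $\Cover(\M)$.

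In the rest of the section, $\M$ is nonnegative.

\subsection{Upper bounds}

We first remove the ordinary counters with Rackoff's
induction~\cite{Rac78}. A nondecreasing function $f$ is a \emph{length
bound} for $\M$ if the following holds in every affine VASS over $\M$
\emph{without ordinary counters}: whenever the norm and the entries of
the target are at most $N$, any configuration that can cover the target
can do so within $f(N)$ steps.

\begin{prop}\label{prop:rackoff}
If $\M$ has a polynomial length bound, then $\Cover(\M)$ is in \EXPSPACE.
If it has a length bound of level $k\ge2$, then $\Cover(\M)$ is in
$\FF_{k+1}$.
\end{prop}

\begin{proof}
Consider an instance with $n$ ordinary counters whose norm and target are
bounded by $N$. Let $L_r$ be the supremum of the lengths of shortest
covering runs from configurations in which the special counters are
finite and at most $r$ ordinary counters are finite. We have
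$L_0\le f(N)$.

Let $B=N+NL_r$, and take a covering run with $r+1$ finite ordinary
counters. Let $x$ be the first vector of the run in which one of them is
at least $B$. After replacing this entry by $\omega$, we can cover the
target along a path $\sigma$ of length at most $L_r$. By
Lemma~\ref{lem:trunc}, $\sigma$ covers the target from every vector above
$x\wedge B$. If there is no such $x$, the same holds with $x$ the last
vector of the run and $\sigma$ empty.

If the prefix leading to $x$ is nonempty, then its finite ordinary
counters stay below $B+N$. We can store them in at most $N(B+N)^n$
control-states and apply the length bound to the target $x\wedge B$. Hence,
\[
L_{r+1}\le L_r+f\big(N(2N+NL_r)^n\big).
\]
If $f$ is a polynomial, then $L_n$ is at most doubly exponential. If $f$
has level $k$, then $L_n\le F_k^{O(n+1)}(N+n)\le F_{k+1}(O(N+n))$
by~\eqref{eq:iter}. We decide coverability by guessing a path of length
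at most $L_n$, and truncating all counters at $N+NL_n$ after each step.
This is correct by Lemma~\ref{lem:trunc}, and gives the stated bounds.
\end{proof}

The next proposition is the core of Theorem~\ref{thm:cover}. Along a run
made of idempotent factors, a large counter either supplies a new set of
counters forever, which can only happen $d$ times, or its influence dies
out. Without a relay, every factor then has a moment at which no large
counter of the second kind matters.

\begin{prop}\label{prop:poly}
If $\M$ has no relay, then it has a polynomial length bound.
\end{prop}

\begin{proof}
We consider runs over $\N_\omega$ in systems over $\M$ without ordinary
counters, and write $N$ for a bound on the norm. For $K\in\N$, a
\emph{$K$-shortcut} of a run $u\xrightarrow{\pi}v$ is a path $\pi'$ with
the same end states and \emph{the same support} as $\pi$, such that
$u\xrightarrow{\pi'}v'$ for some $v'\ge v\wedge K$. A family of runs is
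\emph{short} if there is a constant $c$, independent of the system, such
that each of its runs has a $K$-shortcut of length at most $(N+K)^c$ for
every $K$.

Short families are closed under finite union. They are also closed under
concatenation: take a $K$-shortcut $\sigma$ of the second run and a
$(K+N|\sigma|)$-shortcut of the first, and apply Lemma~\ref{lem:trunc}.

We measure depth with the morphism that maps a path to its support. By
Simon's theorem, it suffices to show that runs of depth $h$ form a short
family for every $h$. This is clear for $h=0$, so assume that it holds
for $h$. Fix an idempotent support $e$, and call $G\subseteq[d]$
\emph{stable} if $e(G)=G$. For a stable set $G$, let $\mathcal{R}_G$ be
the family of runs
\[
u\xrightarrow{\pi_1\cdots\pi_m}v
\]
in which $u$ equals $\omega$ on $G$, and each \emph{factor} $\pi_k$ is
nonempty and has depth $h$ and support $e$. By~\eqref{eq:simon}, we only
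need to show that $\mathcal{R}_\emptyset$ is short. We show that
$\mathcal{R}_G$ is short, assuming that $\mathcal{R}_{G'}$ is short for
all stable $G'\supsetneq G$.

Fix $K$ and a run of $\mathcal{R}_G$ with vectors $x_0,\dots,x_\ell$. Let
$P_s$ be the support of its first $s$ transitions, and let $G_s=P_s(G)$.
The vector $x_s$ equals $\omega$ on $G_s$, and $G_s=G$ at the boundaries
of factors. For $s<\ell$, let $S_s$ be the support of the path from time
$s$ to the end of the factor that contains transition $s+1$. The
\emph{shadow} of counter $i$ at time $s$ is the stable set
\[
\gamma_s(i)=eS_s(\{i\}).
\]

\emph{Step 1: large counters with a new shadow.} Suppose that
$\gamma_s(i)\not\subseteq G$. Set $x_s(i)$ to $\omega$ and execute the
rest of the path. If the factor after the current one exists, then at its
end the vector equals $\omega$ on the stable set
$G'=G\cup\gamma_s(i)\supsetneq G$. So this run consists of at most two
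runs of depth $h$, possibly followed by a run of $\mathcal{R}_{G'}$. It
therefore has a $K$-shortcut of length at most $L=(N+K)^c$, for some
constant $c$.

Let $B=K+NL$. Let $s^*$ be the least $s<\ell$ such that $x_s(i)\ge B$ and
$\gamma_s(i)\not\subseteq G$ for some $i$, and let $s^*=\ell$ if there is
none. By Lemma~\ref{lem:trunc}, the part of the path after $s^*$ can be
replaced by a path $\sigma$ of length at most $L$, with the same end
states and support, which covers $x_\ell\wedge K$ from any vector above
$x_{s^*}\wedge B$.

\emph{Step 2: every factor has a cut.} Call a time $s$ a \emph{cut} if,
whenever transition $s+1$ sends a counter $i$ to a counter outside
$G_{s+1}$, we have $\gamma_s(i)\not\subseteq G$. We claim that each
factor contains a transition $s+1$ such that $s$ is a cut.

Otherwise, let $A_1,\dots,A_n$ be the matrices of a factor with no cut.
For each $t\in[n]$, the matrix $A_t$ sends some $i_t$, whose shadow is
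contained in $G$, to some $j_t$ to which $A_t\cdots A_1$ sends no counter
of $G$. Extend these data periodically. As $e$ is idempotent, for every
$k\ge2$ the matrix $A_{t-1,kn}$ sends $i_t$ only to its shadow, and hence
into $G$. Thus, $A_{t-1,kn+t'}$ does not send $i_t$ to $j_{t'}$ for any
$t'\in[n]$. This is a relay, which is a contradiction.

\emph{Step 3: shortening the prefix.} Choose one cut in each factor that
is completed by time $s^*$. These cuts divide the first $s^*$ transitions
into \emph{segments}, each made of at most two paths of depth $h$. Let
$y_s$ be the vector that equals $\omega$ on $G_s$ and $x_s\wedge B$
elsewhere.

If $s$ is a chosen cut, then transition $s+1$ leads from $y_s$ exactly to
$x_{s+1}$. Indeed, the counters of $G_{s+1}$ receive $\omega$. The others
depend only on counters $i\notin G_s$ with $\gamma_s(i)\not\subseteq G$,
and these satisfy $x_s(i)<B$ since $s<s^*$.

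We may thus execute the first segment from $x_0$, and every other segment
from the vector $y_s$ of its initial cut. Replace each of these runs by a
$B$-shortcut of length polynomial in $N+B$. If the segment ends at time
$s'$, then its shortcut reaches a vector above $x_{s'}\wedge B$. This
vector equals $\omega$ on $G_{s'}$ because the support is unchanged. It
is therefore above $y_{s'}$, so the shortcuts can be executed in sequence
and followed by $\sigma$.

Finally, whenever two cuts have the same control-state, the same $y_s$
and the same $P_s$, delete the segments between them. This preserves
executability, the covered vector and the overall support. At most
$N(B+2)^d2^{d^2}$ cuts remain. We have obtained a $K$-shortcut of length
polynomial in $N+K$.
\end{proof}

For arbitrary nonnegative monoids, we analyze the backward coverability
algorithm by the dimension of its steps. The argument is in the spirit
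of~\cite{LS21,Sch19}.

\begin{prop}\label{prop:general}
If $d\ge2$, then $\M$ has a length bound of level $d$.
\end{prop}

\begin{proof}
Let $U_k$ be the upward closed set of configurations over $\N_\omega$
that can cover the target within $k$ steps. Say that $n$ is a
\emph{threshold} for $U_k$ if membership of $q(x)$ only depends on $q$
and $x\wedge n$. Then $N$ is a threshold for $U_0$. By
Lemma~\ref{lem:trunc}, if $n$ is a threshold for $U_k$, then $n+N$ is one
for $U_{k+1}$. The \emph{dimension} of a strict step
$U_k\subsetneq U_{k+1}$ is the largest number of entries $\omega$ in a
configuration of $U_{k+1}\setminus U_k$.

Consider consecutive steps of dimension at most $j$, starting from a set
$U_a$ with threshold $n\ge N$. We bound the thresholds along these steps
by a nondecreasing function $h_j(n)\ge n$. If one of the steps adds a
configuration with exactly $j$ entries $\omega$, then its finite entries
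are smaller than $n$. Otherwise, raising an offending entry to $\omega$
would give a configuration that is outside $U_a$, has been added since,
and has $j+1$ entries $\omega$.

For $j=0$, this shows that $n$ remains a threshold, so we take
$h_0(n)=n$. For $j\ge1$, it shows that at most $p(n)=n(n+1)^d$ of the
steps have dimension exactly $j$. So we can take
$h_j(n)=g^{p(n)+1}(n)$, where $g(x)=h_{j-1}(x)+n$. The function $h_1$ is
a polynomial and $h_2$ is at most doubly exponential. By~\eqref{eq:iter},
$h_j$ has level $j$ for every $j\ge2$. All sets $U_k$ have threshold
$h_d(N)$, so the chain stabilizes within $N(h_d(N)+1)^d$ steps.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}

A \emph{buffer program} is a VASS whose transitions may also carry the
instructions $\Tick$, $\Put(k)$ and $\Get(k)$, where $k\in\N$. In an
execution, let $u_s$ be the total amount put between ticks $s-1$ and $s$,
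and let $f_s$ be the total amount taken by $\Get$ between ticks $s$ and
$s+1$. No $\Put$ or $\Get$ occurs before the first tick. The execution is
\emph{legal} if $f_s\le u_s$ for all $s$, and \emph{lossless} if
$f_s=u_s$ for all $s$. Below, a loop is repeated a nondeterministic
number of times.

For a Minsky machine $\mathcal{A}$, the buffer program
$\mathrm{Sim}(\mathcal{A})$ uses the classical encoding of the counters
$m_1,m_2$ by $2^{m_1}3^{m_2}$. It starts with $\Tick;\Put(1)$, and it
ends with $\Tick;\Get(1)$ from the final state. An instruction on the
counter with prime $p\in\{2,3\}$ becomes:
\begin{center}
\begin{tabular}{ll}
increment: & $\Tick;\ \Loop{\Get(1);\Put(p)}$,\\
decrement: & $\Tick;\ \Loop{\Get(p);\Put(1)}$,\\
zero test: & $\Tick;\ \Get(r);\Put(r);\ \Loop{\Get(p);\Put(p)}$, for any $0<r<p$.
\end{tabular}
\end{center}
This program has a complete lossless execution iff $\mathcal{A}$ accepts.

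\begin{lem}\label{lem:relay}
If $\M$ has a relay, then $d\ge2$, and every buffer program can be
translated into an affine VASS over $\M$ whose runs, started with the
special counters at zero, are exactly its legal executions.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:coarse} to the pairs $(s,t)$ such that $A_{s,t}$
sends $i_{s+1}$ to $j_t$, and multiply the matrices between consecutive
times $t_k$. We obtain a relay in which $A_{s,t}$ sends $i_{s+1}$ to
$j_t$ only for $t=s+1$. In particular, $j_t\ne i_{t+1}$, so $d\ge2$.

Let $c_t=A_t(j_t,i_t)$. The control-state stores the number of ticks
modulo the period. Tick $t$ applies $A_t$. After it, $\Put(k)$ adds $k$
to counter $i_{t+1}$, and $\Get(k)$ subtracts $kc_t$ from counter $j_t$.
Right after tick $t$, the special counters are bounded from below by
$u_tA_te_{i_t}$, and from above by $\sum_{s\le t}u_sA_{s-1,t}e_{i_s}$.
Both vectors have the entry $c_tu_t$ at $j_t$. Thus, the only constraint
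imposed by the special counters is $f_t\le u_t$.
\end{proof}

To detect losses, we follow the method of Urquhart and
Schnoebelen~\cite{Urq99,Sch10}: compute a budget weakly, and later invert
the computation. We use gadgets that decrement an input counter $y$ and
increment an output counter $y'$, initially zero:
\begin{itemize}
\item on input $a$, the gadget $\mathrm{Up}_k$ outputs at most $F_k(a)$,
and it can output exactly $F_k(a)$;
\item on input $a$, the gadget $\mathrm{Down}_k$ outputs $b\ge1$ only if
$F_k(b)\le a$, and it can output $b$ if $a=F_k(b)$.
\end{itemize}
With respect to legal executions, the following programs qualify:
\begin{align*}
\mathrm{Up}_2:\quad
&\Tick;\ \Put(1);\ \Loop{y\dec;\ \Tick;\ \Loop{\Get(1);\Put(2)}};\\
&\Tick;\ \Loop{\Get(1);\ y'\inc},\\
\mathrm{Down}_2:\quad
&\Tick;\ \Loop{y\dec;\ \Put(1)};\\
&\Loop{\Tick;\ \Get(2);\Put(1);\ \Loop{\Get(2);\Put(1)};\ y'\inc}.
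\end{align*}

Now let $\M$ consist of all resets of counters $x_1,\dots,x_d$. We use
the relay that resets $x_1$ and $x_2$ alternately, and build both gadgets
for each $k\le d$ from $x_1,\dots,x_k$. Every gadget finishes reading $y$
before it starts writing $y'$. Hence, it can be run \emph{in place} on a
resettable counter, by resetting this counter between the two stages.
Let:
\begin{align*}
\mathrm{Up}_{k+1}:\quad
&x_{k+1}\leftarrow1;\ \Loop{y\dec;\ \mathrm{Up}_k\text{ in place on }x_{k+1}};\
\Loop{x_{k+1}\dec;\ y'\inc},\\
\mathrm{Down}_{k+1}:\quad
&x_{k+1}\leftarrow0;\ \Loop{y\dec;\ x_{k+1}\inc};\\
&\Loop{\mathrm{Down}_k\text{ in place on }x_{k+1};\ x_{k+1}\dec;\ x_{k+1}\inc;\ y'\inc}.
\end{align*}
These gadgets are correct because $F_k$ is increasing and
$F_{k+1}(a)=F_k^a(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The upper bounds follow from Propositions~\ref{prop:rackoff}
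to~\ref{prop:general}. It remains to show that a relay, together with
$\mathrm{Up}_k$ and $\mathrm{Down}_k$, yields $\FF_{k+1}$-hardness. We
use this with $k=2$ for~(ii), and with $k=d$ for resets.

Minsky machines simulate Turing machines with elementary overhead. Hence,
every problem in $\FF_{k+1}$ reduces to the following one. Given a Minsky
machine $\mathcal{A}$ and $n$ in unary, decide whether $\mathcal{A}$
accepts, under the promise that if it does, then it does so with all
encodings at most $B/2$, where $B=F_{k+1}(n)$.

Our system has three stages, and each gadget writes to a fresh ordinary
counter. First, it applies $\mathrm{Up}_k$ a total of $n$ times, starting
from $1$. This leaves at most $B$ in a counter $z$. Second, it runs
$\mathrm{Sim}(\mathcal{A})$, where each $\Put(a)$ also subtracts $a$ from
$z$, and each $\Get(a)$ adds $a$ to $z$. Third, it applies
$\mathrm{Down}_k$ a total of $n$ times, starting from $z$. The target
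requires the last output to be positive.

If the target is covered, then $z\ge B$ after the second stage. This
stage decreases $z$ by the sum of its losses $u_s-f_s\ge0$. It is
therefore lossless, and $\mathcal{A}$ accepts. Conversely, if
$\mathcal{A}$ accepts, then all stages can be run exactly. The budget
suffices because at most two encodings are withdrawn from $z$ at a time.
\end{proof}

\section{A complexity dichotomy for reachability}\label{sec:reach}

For reachability, the values of the entries matter as well as the
supports:

\begin{thm}\label{thm:reach}
Let $\M$ be a nonnegative monoid. The problem $\Reach(\M)$ is
\ACK-complete if $\M$ is finite and has no leaky cycle, and it is
undecidable otherwise.
\end{thm}

Hardness for \ACK\ is inherited from VASS. The rest of the theorem is
given by Propositions~\ref{prop:dec}, \ref{prop:infinite}
and~\ref{prop:leaky}.

\subsection{Decidability}

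A \emph{VASS with nested zero tests} has linearly ordered counters, and
may test that all counters in an initial segment of the order are zero.
Its reachability problem is decidable~\cite{Rei08} and belongs to
\ACK~\cite{GCL25}.

Consider such a system with an initial and a final control-state, whose
counters are divided into \emph{inputs}, \emph{outputs} and
\emph{locals}. Inputs can only be decremented, outputs can only be
incremented, and only locals can be tested. The system \emph{defines} the
set of pairs $(u,v)$ for which some run leads from $(u,0,0)$ in the
initial state to $(0,v,0)$ in the final state. The following closure
properties go back to Reinhardt~\cite{Rei08}.

\begin{lem}\label{lem:definable}
\begin{enumerate}[(a)]
\item The step relation of a transition with a nonnegative matrix is
definable.
\item Definable relations are closed under finite union and composition.
\item Consider a finite graph whose edges are labeled by definable
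relations on $\N^a$. Let an edge labeled by $R$ turn a vector $y$ into
$y-r+z$, for any $(r,z)\in R$ with $r\le y$. The relation obtained by
following paths between two given vertices is definable. It remains so if
given coordinates are required to be zero at either end, and are omitted
there.
\end{enumerate}
\end{lem}

\begin{proof}
For~(a), consume the input $u$ while accumulating $Au$ in locals, add
$b$, and move the result to the outputs.

To combine systems, give them disjoint locals and concatenate their
orders. A test of one system then also tests the locals of the systems
placed before it. This is harmless, since those have to be zero at that
time. Union is a nondeterministic choice. For composition, the
intermediate vector is held in new locals placed last. The locals of the
first system are zero when it stops, as they are not changed later.

For~(c), move the input into new locals $y$, placed last in the order. To
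traverse an edge, run its system with $y$ as inputs and with further
locals $y'$ as outputs. Then move $y'$ into $y$, and test all locals
except $y$. At the end, move $y$ to the outputs. Coordinates that must be
zero are left out of the initial or final move.
\end{proof}

Iteration in~(c) is \emph{lazy}: some tokens may stay in $y$ and be used
in a later round. The inequality $A_t\le E_tA_t$ ensures that, in the
real run, such tokens are worth at least as much when they are finally
used. The surplus then vanishes, so that exact reachability is preserved.

\begin{prop}\label{prop:dec}
If $\M$ is finite and has no leaky cycle, then $\Reach(\M)$ reduces in
polynomial time to reachability in VASS with nested zero tests.
\end{prop}

\begin{proof}
Let $\V$ be an affine VASS over $\M$. We identify $A\in\M$ with
$A\oplus I_n$, which does not create leaky cycles. We measure depth with
the morphism that maps a path to its matrix. By induction on $h$, we
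construct definable relations $S_h(p,X,q)$, for control-states $p,q$ and
$X\in\M$, such that:
\begin{itemize}
\item (completeness) $S_h(p,X,q)$ contains all pairs connected by a run
from $p$ to $q$ whose path has depth $h$ and matrix $X$;
\item (soundness) every pair of $S_h(p,X,q)$ is connected by some run
from $p$ to $q$ whose path has matrix $X$.
\end{itemize}
By Simon's theorem, a constant value of $h$ then gives the reachability
relation. Each level of the construction will be polynomial.

The case $h=0$ follows from Lemma~\ref{lem:definable}(a) and~(b).
By~\eqref{eq:simon} and Lemma~\ref{lem:definable}(b), the induction step
only has to deal with paths $\pi_1\cdots\pi_m$, where $m\ge3$ and the
factors are nonempty, have depth $h$, and have the same idempotent matrix
$E$.

The matrices of a factor, repeated periodically, form a cycle which is
not leaky. So the factor has a transition whose matrix $A$ satisfies
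$A\le E_tA$. Let $U$ and $V$ be the matrices of the parts of the factor
before and after this transition. Since $VAU=E$, we have
$(AUV)^k=AUEV$ for all $k\ge2$, and hence $E_t=AUEV$. Accordingly, we
call $\theta=(U_\theta,A_\theta,V_\theta)\in\M^3$ an \emph{anchor} if
\begin{equation}\label{eq:anchor}
V_\theta A_\theta U_\theta=E
\quad\text{and}\quad
A_\theta\le A_\theta U_\theta\Phi_\theta,
\quad\text{where }\Phi_\theta=EV_\theta A_\theta.
\end{equation}

Cut the path just before such a transition in each of
$\pi_1,\pi_3,\pi_5,\dots$, and call the part between two consecutive cuts
a \emph{block}. There is at least one block. A block from anchor $\theta$
to anchor $\theta'$ consists of a transition with matrix $A_\theta$,
followed by three paths of depth $h$ with matrices $V_\theta$, $E$ and
$U_{\theta'}$. By induction, there are definable relations
$R(p,\theta,p',\theta')$ that contain the pairs of all such blocks from
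$p$ to $p'$. Each of their pairs is connected by a run that starts with a
transition of matrix $A_\theta$, and whose path has matrix
$U_{\theta'}\Phi_\theta$.

We apply Lemma~\ref{lem:definable}(c) to the graph with vertices
$(p,\theta)$. The stored vector has one component $y_\eta\in\N^{d+n}$ for
each anchor $\eta$. The edge from $(p,\theta)$ to $(p',\theta')$ picks
$(r,z)\in R(p,\theta,p',\theta')$, subtracts $r$ from $y_\theta$, and
adds $z$ to $y_{\theta'}$. At the first and last vertex, all components
except that of the current anchor must be zero.

Our relation is the union of all compositions of four relations with
matching control-states and anchors: one for the part before the first
cut, the lazy iteration just described, one more relation $R$, and one
for the part after the last cut. The first part has matrix $U_\theta$.
The last part consists of at most two paths of depth $h$, and has matrix
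$V_{\theta'}A_{\theta'}$ or $EV_{\theta'}A_{\theta'}$. Both are handled
by induction, and the product of all matrices is $E$. Completeness holds
since every edge may consume the whole stored vector.

For soundness, we accompany the lazy iteration by a real run. At a vertex
$(p,\theta)$, the real run is in a configuration $p(x)$ such that
\begin{equation}\label{eq:inv}
A_\theta x\ge A_\theta y_\theta
\qquad\text{and}\qquad
\Phi_\theta x=\sum_\eta\Phi_\eta y_\eta.
\end{equation}
This holds initially with $x=y_\theta$. Suppose that an edge picks
$(r,z)$, and let $\beta$ be a path that witnesses this pair. Let $y^-$ be
the stored vector after subtracting $r$. Since
$A_\theta x\ge A_\theta r$, the first transition of $\beta$ leads from
$x$ to a vector at least as large as it does from $r$. By monotonicity,
$\beta$ can be executed from $x$, and it leads to
\begin{equation}\label{eq:next}
x'=z+U_{\theta'}\Phi_\theta(x-r)
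  =z+U_{\theta'}\sum_\eta\Phi_\eta y^-_\eta.
\end{equation}
By~\eqref{eq:anchor}, we have
\[
A_{\theta'}x'\ge A_{\theta'}z+A_{\theta'}U_{\theta'}\Phi_{\theta'}y^-_{\theta'}
\ge A_{\theta'}(z+y^-_{\theta'}).
\]
Moreover, $\Phi_{\theta'}U_{\theta'}=E$ and $E\Phi_\eta=\Phi_\eta$ give
$\Phi_{\theta'}x'=\Phi_{\theta'}z+\sum_\eta\Phi_\eta y^-_\eta$.
Thus,~\eqref{eq:inv} is preserved.

The same calculation applies to the final relation $R$, which consumes
the whole stored vector. There we have $y^-=0$, so~\eqref{eq:next} gives
$x'=z$. Hence, the real run ends at exactly the announced vector.
\end{proof}

\subsection{Undecidability}

An infinite monoid can compute one exact product of two large numbers. By
the technique of Czerwi\'nski et al.~\cite{CLLLM21}, such a product pays
for many zero tests on bounded counters.

\begin{prop}\label{prop:infinite}
If $\M$ is infinite, then $\Reach(\M)$ is undecidable.
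\end{prop}

\begin{proof}
A finitely generated monoid of nonnegative integer matrices is finite if
each element has finitely many powers~\cite{MS77}. So some $A\in\M$ has
infinitely many powers. Let $J$ be the set of counters $i$ such that
$A^me_i\ne0$ for all $m$. A counter belongs to $J$ iff $A$ sends it to
some counter of $J$. Hence, the restriction $C$ of $A$ to $J\times J$ has
no zero column, and the rows of $A^m$ indexed by $J$ are those of $C^m$
padded with zeros. Let $g(m)$ be the sum of the entries of $C^m$. Since
$A^de_i=0$ for $i\notin J$, the matrix $A^{d+m}$ is determined by $C^m$.
Therefore, $g$ is unbounded.

Let $\mathcal{A}$ be a Minsky machine. We use ordinary counters
$m_1,m_2,\overline m_1,\overline m_2,z$, and two vectors $y,y'$ of
ordinary counters indexed by $J$. Initially, all entries of $y$ are $1$
and every other counter is zero. The target has all counters at zero. The
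system proceeds as follows.
\begin{enumerate}
\item Repeat $b$ times, for any $b$: increment $\overline m_1$,
$\overline m_2$ and the special counters in $J$.
\item Repeat $m$ times, for any $m$: apply $A$; then repeatedly subtract
some $e_i$ from $y$ and add $Ce_i$ to $y'$; then repeatedly move tokens
from $y'$ to $y$.
\item Decrement special counters at will, adding $2$ to $z$ for each
token removed from $J$.
\item Simulate $\mathcal{A}$ on $m_1,m_2$ while keeping
$m_k+\overline m_k=b$. A zero test on $m_k$ removes one token from $y$
and executes
\[
\Loop{m_k\inc;\ \overline m_k\dec;\ z\dec};\quad
\Loop{m_k\dec;\ \overline m_k\inc;\ z\dec}.
\]
Extra zero tests are allowed once the simulation has ended in the final
state.
\item Decrement $\overline m_1$ and $\overline m_2$ at will.
\end{enumerate}

Consider a run that reaches the target. The special counters are not used
after stage~3, so this stage empties them and sets $z=2b\,g(m)$. Let
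$w_k(x)$ be the sum of the entries of $C^kx$. For $x\ge0$, it is
nondecreasing in $k$ since $C$ has no zero column. A round of stage~2
turns $x=y+y'$ into $x-r+Cr$ with $0\le r\le x$, and
$w_k(x-r+Cr)\le w_{k+1}(x)$. Thus, $y$ holds at most $g(m)$ tokens after
stage~2. There are at most $g(m)$ zero tests, and each of their loops is
iterated at most $b$ times. As $z$ reaches zero, each loop is iterated
exactly $b$ times. So the tested counter is zero before and after each
test, and $\mathcal{A}$ accepts.

Conversely, given an accepting computation, choose $b$ above its counter
values and $g(m)$ above its number of zero tests. Run stages~2 and~3
exhaustively, and use up $y$ and $z$ with extra tests.
\end{proof}

For a leaky cycle, we again implement $\mathrm{Sim}(\mathcal{A})$. Now a
$\Get$ may take more than was put, by drawing on tokens left behind
earlier. We show that such tokens can never be recovered entirely.

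\begin{prop}\label{prop:leaky}
If $\M$ is finite and has a leaky cycle, then $\Reach(\M)$ is undecidable.
\end{prop}

\begin{proof}
When $t-s$ is large, we have $A_{s,t}=E_tA_{s,t}$. So we can apply
Lemma~\ref{lem:coarse} to the pairs with $A_{s,t}\not\le E_tA_{s,t}$, and
multiply the matrices between consecutive times $t_k$. This does not
change the idempotents at these times. We obtain a leaky cycle such that
\begin{equation}\label{eq:two}
A_{s,t}\le E_tA_{s,t}\qquad\text{whenever }t-s\ge2.
\end{equation}
We choose a period $n\ge2$ such that $A_{t,t+n}=E_t$ for all $t$. All
choices below are made periodically.

\emph{Structure of the idempotents.} Let $\In_t$ and $\Out_t$ be the sets
of indices of the nonzero columns and of the nonzero rows of $E_t$,
respectively. Since $A_tE_{t-1}=E_tA_t$, the matrix $A_t$ sends counters
of $\Out_{t-1}$ only to counters of $\Out_t$. We also need the following
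fact, for $x\in\Z^d$:
\begin{equation}\label{eq:idem}
\text{if $x$ vanishes on $\In_t\setminus\Out_t$, then $x-E_tx$ vanishes on $\In_t$.}
\end{equation}
It follows directly once we know that the restriction of $E_t$ to
$\In_t\cap\Out_t$ is the identity. This is part of the classical
description of nonnegative idempotents~\cite{Flo69}, and can be seen asfollows. View $E_t$ as a multigraph. The number of paths of length $m$
between two vertices does not depend on $m\ge1$. A vertex
$k\in\In_t\cap\Out_t$ has a predecessor $a$ and a successor $b$. For each
$0<s<m$, some path of length $m$ from $a$ to $b$ visits $k$ after $s$
steps. For large $m$, two of these paths coincide, so $k$ lies on a cycle
and hence has a loop. A second loop at $k$, or an edge between two
distinct vertices with loops, would make the number of paths unbounded.

\emph{Choosing columns.} We give each time $t$ a type and a counter $i_t$:
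\begin{enumerate}[(a)]
\item if $A_t$ sends some counter to a counter outside $\Out_t$, let
$i_t$ be such a source;
\item otherwise, if $A_t$ has a nonzero column with index outside
$\In_{t-1}$, let $i_t$ be such an index;
\item otherwise, let $i_t$ be any counter with
$A_te_{i_t}\not\le E_tA_te_{i_t}$.
\end{enumerate}
Let $v_t=A_te_{i_t}\ne0$ and $w_t=v_t-E_tv_t$. By~\eqref{eq:two},
\begin{equation}\label{eq:neg}
A_{t+1}w_t\le0.
\end{equation}
For type~(b), we have $E_tv_t=A_tE_{t-1}e_{i_t}=0$. Thus $w_t=v_t\ge0$,
and $A_{t+1}v_t=0$.

A \emph{witness} for $t$ is a counter $j$ with $w_t(j)>0$, which for
type~(a) must also lie outside $\Out_t$. Every $t$ has a witness. We
claim that we can arrange for every $t$ to have a witness
$j_t\ne i_{t+1}$.

Suppose that $k=i_{t+1}$ is the only witness for $t$. Then $v_t(k)>0$, so
$A_{t+1}v_t\ne0$ and $t$ does not have type~(b). For both remaining
types, $v_t$ vanishes outside $\Out_t\cup\{k\}$. We distinguish three
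cases.
\begin{itemize}
\item If $t+1$ has type~(a), then $A_{t+1}v_t$ has a positive entry
outside $\Out_{t+1}$. The vector $A_{t+1}w_t$ has the same entry there,
which contradicts~\eqref{eq:neg}.
\item If $t+1$ has type~(c), let $x=v_t-v_t(k)e_k$. By~\eqref{eq:idem},
$x-E_tx$ vanishes on $\In_t$, so $A_{t+1}$ maps it to zero. Hence,
$A_{t+1}w_t=v_t(k)\,w_{t+1}$ has a positive entry, which
contradicts~\eqref{eq:neg}.
\item If $t+1$ has type~(b), then $k\notin\In_t$, so $w_t$ vanishes on
$\In_t$ by~\eqref{eq:idem}. As $w_t(k)>0$, inequality~\eqref{eq:neg}
requires a counter $k'$ with $w_t(k')<0$ and $A_{t+1}e_{k'}\ne0$. We have
$k'\notin\In_t$ and $k'\ne k$, so we may redefine $i_{t+1}$ as $k'$. This
causes no new conflict at $t+1$, since conflicts never arise at times of
type~(b).
\end{itemize}

\emph{The system.} We translate $\mathrm{Sim}(\mathcal{A})$ with one
ordinary counter $z_t$ for each residue $t$ modulo $n$. Tick $t$ applies
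$A_t$. After it, $\Put(a)$ adds $a$ to both $i_{t+1}$ and $z_{t+1}$,
while $\Get(a)$ subtracts $av_t$ from the special counters and $a$ from
$z_t$. All counters are zero initially and in the target. A lossless
execution clearly gives a run to the target.

Conversely, take a run to the target and let $\delta_s=u_s-f_s$. Because
of the counters $z_t$, the numbers $\delta_s$ in each residue class have
nonnegative partial sums and total zero. Just before tick $s+1$, or at
the end if $s$ is the last tick, the special counters hold
$x_s+u_{s+1}e_{i_{s+1}}$, where
\[
x_s=A_sx_{s-1}+\delta_sv_s=\sum_{r\le s}\delta_rA_{r,s}v_r.
\]
Since $j_s\ne i_{s+1}$, we have $x_s(j_s)\ge0$. We show that all
$\delta_s$ are zero, one type at a time.

\emph{Type (a).} For $r<s$, the vector $A_{r,s}v_r$ vanishes outside
$\Out_s$ by~\eqref{eq:two}. So $x_s(j_s)=\delta_sv_s(j_s)$, and
$\delta_s\ge0$. As each residue class has total zero, $\delta_s=0$.

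\emph{Type (c).} Suppose that $s$ is the last time of type~(c) with
$\delta_s\ne0$. The condition on partial sums gives $\delta_s<0$. Only
types~(b) and~(c) contribute to $x_{s-1}$, so this vector vanishes
outside $\Out_{s-1}$. By~\eqref{eq:idem}, $A_s$ maps
$x_{s-1}-E_{s-1}x_{s-1}$ to zero, and hence $x_s-E_sx_s=\delta_sw_s$.
Next, the vector $E_sA_{r,s}v_r$ is zero if $r$ has type~(b). It only
depends on $r$ modulo $n$, because $A_{r-n,s}=E_sA_{r,s}$. In each
residue class of type~(c), the numbers $\delta_r$ with $r\le s$ sum to
zero. Thus, $E_sx_s=0$. This gives $x_s(j_s)=\delta_sw_s(j_s)<0$, which
is a contradiction.

\emph{Type (b).} Only type~(b) now contributes to $x_s$, and
$A_{r+1}v_r=0$ for this type. So $x_s=\delta_sv_s$, and we conclude as
for type~(a).

Therefore, the execution is lossless and $\mathcal{A}$ accepts.
\end{proof}

\begin{rem}
Both classifications are effective. Finiteness of a nonnegative monoid is
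decidable~\cite{MS77}. After repeating a period, we may assume that a
cycle has an idempotent product $E$. Leaky cycles then correspond to
nonempty paths from $(I,E)$ to $(E,I)$ in the finite graph on $\M^2$ that
has an edge $(U,VA)\to(AU,V)$ whenever $A\not\le AUEVA$. For relays, use
supports instead of matrices, guess an idempotent $e$ and a stable set
$G$, and include this edge whenever $A$ sends some $i$ with
$eVA(\{i\})\subseteq G$ to a counter outside $AU(G)$. Such a path gives a
relay as in Step~2 of Proposition~\ref{prop:poly}. Conversely, a relay
gives such a path when $G$ is the union of the shadows of the counters
$i_t$.
\end{rem}

\section{Parameterization by a class rather than a monoid}\label{sec:class}

Following~\cite{BR21}, a \emph{class} is a set of square integer matrices
that contains all identity matrices, and is closed under products,
conjugation by permutation matrices, and $A\mapsto A\oplus I_n$. Let
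$\Cover(\CC)$ be the coverability problem for affine VASS whose matrices
belong to the class $\CC$. Here, the intermediate levels $\FF_k$
disappear:

\begin{thm}\label{thm:class}
For every class $\CC$, the problem $\Cover(\CC)$ is:
\begin{enumerate}[(i)]
\item \EXPSPACE-complete if every $A\in\CC$ satisfies $A\ge P$ for some
permutation matrix $P$;
\item \ACK-complete if~(i) does not apply and all matrices of $\CC$ are
nonnegative;
\item undecidable if some matrix of $\CC$ has a negative entry.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Hardness holds by~\cite{Lip76}. The upper bound is the argument
of~\cite{Rac78,BFP12}. Consider an instance with $D$ counters whose norm
and target are bounded by $N$. Since $A\ge P$, no transition increases
the number of finite entries of a vector over $\N_\omega$. Let $L_r$ be
the supremum of the lengths of shortest covering runs from vectors with
at most $r$ finite entries. We have $L_0\le N$.

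Take a covering run that starts with at most $r+1$ finite entries, and
let $B=N+NL_r$. As soon as a finite entry is at least $B$,
Lemma~\ref{lem:trunc} lets us finish within $L_r$ steps. Before that, we
can remove repeated configurations. So $L_{r+1}\le L_r+N(B+1)^D$. Thus,
$L_D$ is at most doubly exponential, and we conclude as in
Proposition~\ref{prop:rackoff}.

(ii) By Lemma~\ref{lem:trunc}, the minimal configurations that cover the
target within $k$ steps have entries at most $N+kN$. Choosing a new one
for each $k$ gives a controlled bad sequence, and the length bounds
of~\cite{FFSS11} give membership in \ACK.

For hardness, we simulate resets, for which coverability is
\ACK-hard~\cite{Sch10}. Let $A\in\CC$ be a $d\times d$ matrix that
dominates no permutation matrix. By Hall's theorem, there is a set $R$ of
rows whose nonzero entries all lie in a set $T$ of columns with
$|T|<|R|$. We use $d-1$ extra counters. Among them, $|T|$ are
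\emph{clean}, meaning that they hold zero, and the others hold arbitrary
values.

To reset a counter $x$, apply $A$ to $x$ and the extra counters, with the
clean counters in the positions $T$. This matrix belongs to $\CC$ and
never blocks. Afterwards, the counters in the positions $R$ are zero. One
of them takes over the role of $x$, and $|T|$ others become the clean
counters. The control-state records the current assignment of roles. This
reduction takes exponential time, which suffices.

(iii) Let $A\in\CC$ have a negative entry in column $i$. Apply $A$ to two
disjoint groups of counters, and keep all positions other than $i$ at
zero in both. As in~\cite{BR21}, this provides two counters with exact
zero tests. Hence, even reaching a given control-state is undecidable.
\end{proof}

\section{Conclusion and further work}\label{sec:concl}

We have determined which fixed sets of affine operations preserve the two
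main algorithmic results on VASS. Coverability stays in \EXPSPACE\
exactly for nonnegative monoids without a relay, and is nonelementary for
every other monoid. For nonnegative monoids, reachability stays decidable
exactly when the monoid is finite and has no leaky cycle. In particular,
every decidable extension of this kind reduces to nested zero tests. For
classes, Theorem~\ref{thm:class} gives the exact complexity of
coverability.

Three questions are not answered here. First, for a given monoid with a
relay, we only know that the complexity of coverability lies between
\TOWER\ and $\FF_{d+1}$. Every level $\FF_k$ with $k\ge3$ occurs, and it
would be interesting to read the exact level from the monoid. Second,
negative entries can express comparisons between counters, and we do not
know which monoids with such entries have a decidable reachability or
coverability problem. Third, our proofs rely on the nonnegativity of the
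counters, so they do not classify the integer relaxation for individual
monoids.

\end{document}
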